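# A short proof of the law of large numbers for Fréchet means of persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner, Mileyko, Mukherjee and Harer characterized the local minima of the Fréchet function of finitely many persistence diagrams and deduced a quantitative law of large numbers for them. We prove both results from the definitions, using three short lemmas and Hoeffding's inequality. The proof removes their sample-size hypothesis $n\ge 8m\ln(m/\delta)$ and avoids an incorrect tail estimate in their argument. A short addition improves the factor $m^2$ in their bound to $9m$, which is the optimal order.

## 1. Introduction

Let $Z_1,\dots,Z_m$ be persistence diagrams with finitely many off-diagonal points. Let $X_1,\dots,X_n$ be independent samples from $\frac1m\sum_i\delta_{Z_i}$. With $d$ the $L^2$-Wasserstein metric, put

$$F(W)=\frac1m\sum_{i=1}^m d(W,Z_i)^2,\qquad F_n(W)=\frac1n\sum_{s=1}^n d(W,X_s)^2 .$$

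The main theorem of Turner, Mileyko, Mukherjee and Harer is the following. All references to [1] are to its arXiv version.

> **Theorem ([1, Theorem 4.1]).** Let $Y$ be a local minimum of $F$. With probability greater than $1-\delta$, the function $F_n$ has a local minimum $Y_n$ with
> $$d(Y,Y_n)^2\le \frac{m^2F(Y)}{n}\ln\frac m\delta ,$$
> provided that $n\ge 8m\ln(m/\delta)$ and the right-hand side is less than $r^2$.

As in the proof in [1], $r$ is the radius of a ball about $Y$ on which the optimal pairings with the $Z_i$ persist. Section 5.3 discusses this radius. The theorem rests on a characterization of local minima [1, Theorem 3.3], which we also prove.

### Previous proofs and related work

The proof in [1] first obtains optimal pairings from a compactness criterion and the Arzelà–Ascoli theorem. It shows that diagram space has nonnegative Alexandrov curvature and that $F$ is semiconcave. It then uses tangent cones, gradients and supporting vectors, followed by a perturbation estimate for pairings. Its last step uses a binomial tail bound that is false as stated (Section 5.4).

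Davies, Aspinall, Wilder and Tran-Thanh [2] extend the characterization to weighted means by the same route. Turner [3] characterizes medians without Alexandrov geometry and summarizes in an appendix how her methods reprove the results on means. So avoiding curvature in the characterization is not in itself new.

Cao and Monod [4] prove a finite-sample result for means of groupings. It gives $\mathbb E\,d(Y,Y_n)^2\le F(Y)/n$ for Fréchet means when the grouping is "flat". Flatness is a separation condition under which no data point is grouped with the diagonal. I know of no proof of the general theorem above other than the one in [1].

### What is new

We give a short and complete proof of the whole theorem, with its original constant. It has three steps.

1. Moving one point towards the mean of its partners lowers $F$.
2. Uniquely optimal pairings persist, by two uses of the triangle inequality.
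3. Each coordinate of the sampling error is an ordinary sample average, and convexity combines the coordinates.

No geodesics, curvature, compactness or union bound are used. The resulting theorem is stronger: $\ln(m/\delta)$ becomes $\ln(2/\delta)$, and the hypothesis $n\ge 8m\ln(m/\delta)$ disappears. The proof is complete at the end of Section 4. Section 5 adds the sharp dependence on $m$ and the termination of the algorithm of [1].

Step 1 adapts a standard argument for $k$-means [5] and for means in orbit spaces [6, 7]. Our rows are the "selections" of [8]. Using $(v-x)_+$ in Markov's inequality is also a known device; see for example [9].

## 2. Definitions and statements

### Diagrams and lists

Describe a point above the diagonal by its position $a$ along the diagonal and its distance $h>0$ from it, its *height*. These are orthonormal coordinates on a half-plane $H$. Add a symbol $\Delta$ of height $0$. Let $|x-x'|$ be the Euclidean distance for $x,x'\in H$, and let $|x-\Delta|=|\Delta-x|$ be the height of $x$.

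A *diagram* is a countable multiset in $H$ with square-summable heights. Nothing below changes if the heights are required to be summable. The points of $Z_1,\dots,Z_m$ are called *data points*.

A *list* of a diagram $X$ is a sequence $x=(x_j)_{j\in\mathbb N}$ consisting of the points of $X$, with multiplicity, and infinitely many copies of $\Delta$. We call the indices $j$ *slots*. For any fixed list $x$ of $X$, the metric of [1] is

$$d(X,X')=\inf_{x'}\|x-x'\|,\qquad \|x-x'\|^2=\sum_j|x_j-x'_j|^2,$$

where $x'$ ranges over the lists of $X'$. A list attaining the infimum is *optimal for $x$*.

The triangle inequality for $|\cdot|$ can fail only if the middle point is $\Delta$ and neither end is. By Minkowski's inequality,

$$\|x-x''\|\le\|x-x'\|+\|x'-x''\| \tag{1}$$

whenever, in each slot, $x'_j=\Delta$ implies $x_j=\Delta$ or $x''_j=\Delta$.

### Rows and means

For a probability vector $q=(q_1,\dots,q_m)$, put $F^q(W)=\sum_i q_i\,d(W,Z_i)^2$. Choose a list $z^i$ of each $Z_i$. Slot $j$ then holds a *row* $(z^1_j,\dots,z^m_j)$. For any list $w$ of any diagram $W$,

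$$F^q(W)\le Q^q(w):=\sum_i q_i\|w-z^i\|^2, \tag{2}$$

with equality if every $z^i$ is optimal for $w$.

Fix a slot $j$. Let $S=\{i:z^i_j\neq\Delta\}$. Write $z^i_j=(a_i,h_i)$ for $i\in S$, and set $h_i=0$ for $i\notin S$. If $w_j=(a,h)\in H$, the slot contributes

$$\sum_{i\in S}q_i(a-a_i)^2+\sum_{i=1}^m q_i(h-h_i)^2 \tag{3}$$

to $Q^q(w)$. The *mean* of the row is

$$\bar z^{\,q}_j=\left(\frac{\sum_{i\in S}q_ia_i}{\sum_{i\in S}q_i},\ \sum_{i=1}^m q_ih_i\right),\qquad\text{or }\ \bar z^{\,q}_j=\Delta\ \text{ if }\sum_{i\in S}q_i=0 .$$

For equal weights this is the arithmetic mean of [1]. By (3), the mean contributes no more than any $w_j\in H$ does. Let $M^q$ be the diagram with list $\bar z^{\,q}$.

If all weights are positive, *changing exactly one entry of a row changes its mean*. Indeed, either the height of the entry changes, or $S$ stays the same and one $a_i$ changes.

### Statements

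**Theorem A.** *Let $p$ be a probability vector with positive entries, and let $y$ be a list of a diagram $Y$. Then $Y$ is a local minimum of $F^p$ if and only if*

$$\text{each } Z_i \text{ has exactly one optimal list } z^i \text{ for } y,\quad\text{and}\quad y=\bar z^{\,p}. \tag{$*$}$$

For equal weights this is [1, Theorem 3.3]. Uniqueness of the list includes the two conventions spelled out in [1, Proposition 3.2]: coincident points of $Y$ have coincident partners, and no data point is paired with the diagonal.

Suppose $(*)$ holds. Call $r>0$ a *stable radius* if every $W$ with $d(W,Y)<r$ has a list $w$ such that

- $w_j\ne\Delta$ whenever $y_j\neq\Delta$, and
- every $z^i$ is optimal for $w$.

Lemma 2 shows that stable radii exist. The radius used in [1] is stable (Section 5.3).

Write $X_s=Z_{I_s}$, where $I_1,\dots,I_n$ are independent and uniform on $\{1,\dots,m\}$. Let $\hat q_i$ be the fraction of the $I_s$ equal to $i$. Then $F_n=F^{\hat q}$.

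**Theorem B.** *Let $Y$ be a local minimum of $F$, let $z^i$ be its optimal lists, and put $Y_n=M^{\hat q}$. For every $n\ge1$ and $\delta\in(0,1)$, with probability greater than $1-\delta$,*

$$d(Y,Y_n)^2\le\frac{m^2F(Y)}{n}\ln\frac2\delta .$$

*If $r$ is any stable radius, then $Y_n$ is a local minimum of $F_n$ whenever $d(Y,Y_n)<r$.*

For $m\geq2$ this contains the theorem of [1], since $\ln(2/\delta)\le\ln(m/\delta)$. For $m=1$, Theorem A gives $Y=Z_1$, so both bounds are zero.

## 3. Local minima

In this section $p$ has positive entries.

If $Y$ is finite, then $\|y-z\|$ takes only finitely many values as $z$ ranges over the lists of $Z_i$. So optimal lists exist. Call the lists $z^1,\dots,z^m$ *spread* if each slot with $y_j=\Delta$ holds at most one data point. Permuting these slots separately in each $z^i$ makes the lists spread without changing any $\|y-z^i\|$.

**Lemma 1 (descent).** *Let $Y$ be finite, and let the lists $z^i$ be spread and optimal for $y$. If $y\ne\bar z^{\,p}$, then $Y$ is not a local minimum of $F^p$, and $F^p(M^p)<F^p(Y)$.*

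*Proof.* Take a slot with $y_j\neq\bar z^{\,p}_j$. Move $y_j$ along the segment to $\bar z_j^{\,p}$, reading an endpoint $\Delta$ as the projection of the other endpoint to the diagonal.

Formula (3) gives the contribution of the slot on the whole segment, including such an endpoint. For if $y_j=\Delta$, then $S=\{i\}$ and $a=a_i$ throughout, and if $\bar z_j^{\,p}=\Delta$, then $S$ is empty. Along the segment, (3) is a strictly convex quadratic with its minimum at $\bar z_j^{\,p}$. Hence it strictly decreases.

Now apply (2), which is an equality at $y$. An arbitrarily short move in one slot gives the first claim. The full move in every slot gives the second. ∎

**Lemma 2 (stability).** *If $(*)$ holds, a stable radius exists. For any stable radius $r$ and any probability vector $q$ with $d(Y,M^q)<r$, the diagram $M^q$ is a local minimum of $F^q$.*

*Proof.* Since $y=\bar z^{\,p}$, we have $y_j=\Delta$ exactly when row $j$ holds no data point. In particular $Y$ is finite. There are finitely many costs and the optimal lists are unique. So we can choose $r>0$, smaller than every height in $Y$, such that

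$$\|y-z\|\ge\|y-z^i\|+2r\qquad\text{for every } i \text{ and every list } z\neq z^i \text{ of } Z_i .$$

Given $W$ with $d(W,Y)<r$, choose a list $w$ with $\|w-y\|<r$. Then $w_j=\Delta$ implies $y_j=\Delta$, which implies $z^i_j=\Delta$. Thus (1) applies twice, and for $z\ne z^i$,

$$\|w-z\|\ \ge\ \|y-z\|-r\ \ge\ \|y-z^i\|+r\ \ge\ \|w-z^i\| .$$

So $r$ is stable.

Now let $r$ be any stable radius. Let $d(W,Y)<r$, and take $w$ as in the definition of stability. Then

$$F^q(W)=Q^q(w)\ \ge\ Q^q(\bar z^{\,q})\ \ge\ F^q(M^q).$$

The middle inequality holds slot by slot: either $w_j\in H$, or the row holds no data point and both contributions vanish. So if $M^q$ lies in the open ball of radius $r$ about $Y$, it minimizes $F^q$ on that ball. ∎

**Proof of Theorem A.** If $(*)$ holds, apply Lemma 2 with $q=p$.

Conversely, suppose $Y$ minimizes $F^p$ on the ball of radius $\varepsilon$ about $Y$. We first show that $Y$ is finite. Let $K$ be the number of data points. If $Y$ is infinite, it has $K+1$ points with heights in $[\eta,\varepsilon)$, for some $\eta>0$. Choose lists $z^i$ with $Q^p(y)<F^p(Y)+\eta^2$. One of these $K+1$ points has no data point in its row. Deleting it moves $Y$ by less than $\varepsilon$ and lowers $Q^p$ by at least $\eta^2$. By (2), this contradicts minimality.

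Now take any optimal lists and spread them. Lemma 1 gives $y=\bar z^{\,p}$. Hence no slot with $y_j=\Delta$ holds a data point, and the spreading changed nothing. So $y=\bar z^{\,p}$ for *every* choice of optimal lists. Replacing a single $z^i$ by a different optimal list would change the mean of some row. Therefore each $z^i$ is unique. ∎

## 4. The law of large numbers

We use Hoeffding's inequality [10]: if $t$ is the average of $N$ independent mean-zero variables with values in an interval of length $\ell$, then $\mathbb P(t^2>u)\le2e^{-2Nu/\ell^2}$ for $u\ge0$. Put $\mu=n/m$.

**Lemma 3 (one coordinate).** *Let $S\subseteq\{1,\dots,m\}$ have $k\geq2$ elements, and let $(c_i)_{i\in S}$ satisfy $\sum c_i=0$ and $\sum c_i^2=1$. Let $t$ be the average of $c_{I_s}$ over those $s$ with $I_s\in S$, with $t=0$ if there are none. Then $U=\frac{k+1}{3}\mu t^2$ satisfies*

$$\mathbb E\,U\le\tfrac12,\qquad \mathbb P(U>x)\le2e^{-3x/2}\quad(x\ge0).$$

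*Proof.* The number $N$ of terms in the average is binomial with parameters $n$ and $k/m$. Hence

$$\mathbb E\,\theta^N\le e^{-k\mu(1-\theta)}\qquad(0\le\theta\le1).$$

Integrating over $\theta$ gives $\mathbb E\frac1{N+1}\le\frac1{k\mu}$.

Given $N$, the terms are independent, with mean $0$ and variance $1/k$. Since $1/N\le2/(N+1)$ for $N\ge1$, we get $\mathbb E\,t^2\le 2/(k^2\mu)$. Thus $\mathbb E\,U\le\frac{2(k+1)}{3k^2}\le\frac12$.

By Cauchy–Schwarz, $c_i^2=(\sum_{l\ne i}c_l)^2\le(k-1)(1-c_i^2)$. So $t^2\le1-1/k$ always, and we need only bound $\mathbb P(t^2>u)$ for $0\le u\le1-1/k$. For such $u$,

$$k(1-e^{-u})\ge ku(1-u/2)\ge(k+1)u/2 .$$

Any two of the $c_i$ differ by at most $\sqrt2$. Hoeffding's inequality, applied given $N$, therefore yields

$$\mathbb P(t^2>u)\le2\,\mathbb E\,e^{-Nu}\le2e^{-k\mu(1-e^{-u})}\le2e^{-(k+1)\mu u/2}.$$

This is the stated bound for $U$. ∎

**Proof of Theorem B.** By Theorem A, $(*)$ holds with equal weights. The last sentence of Theorem B is then Lemma 2. It remains to bound $d(Y,Y_n)$.

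Each slot with $y_j=(a,h)\in H$ gives two families of numbers,

$$(a_i-a)_{i\in S}\qquad\text{and}\qquad(h_i-h)_{1\le i\le m}.$$

Both sum to zero, because $y_j$ is the mean of its row. Index all these families by $\alpha$. Let $k_\alpha$ be the size of a family, $A_\alpha$ its sum of squares, and $t_\alpha$ its sample average as in Lemma 3. By (3) and the formula for the mean,

$$\sum_\alpha A_\alpha=mF(Y),\qquad d(Y,Y_n)^2\le\|y-\bar z^{\,\hat q}\|^2=\sum_\alpha t_\alpha^2 .$$

The last equality also covers a slot with $\bar z^{\,\hat q}_j=\Delta$, where the two averages are $0$ and $-h$.

Discard the families with $A_\alpha=0$. If none remain, then $Y_n=Y$ and we are done. The remaining families have $k_\alpha\geq2$. Divide each by $\sqrt{A_\alpha}$ and let $U_\alpha$ be the variable of Lemma 3. Put

$$\sigma_\alpha=\frac{3A_\alpha}{k_\alpha+1},\qquad \sigma=\sum_\alpha\sigma_\alpha,\qquad V=\sum_\alpha\frac{\sigma_\alpha}{\sigma}\,U_\alpha .$$

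Then $\sigma\le mF(Y)$, and

$$d(Y,Y_n)^2\le\frac{m\sigma}{n}\,V. \tag{4}$$

Let $L=\ln(2/\delta)>\ln2$. It suffices to show that $\mathbb P(V>L)<2e^{-L}=\delta$. We use only that $V$ is a convex combination of the $U_\alpha$.

If $L\le2$, Markov's inequality gives $\mathbb P(V>L)\le\frac1{2L}<2e^{-L}$. Here $e^L<4L$ holds on $[\ln2,2]$ by convexity, since it holds at both endpoints.

If $L>2$, put $x=L-\frac23$. Integrating the tail bound of Lemma 3 gives $\mathbb E(U_\alpha-x)_+\le\frac43e^{-3x/2}$. By convexity the same bound holds for $\mathbb E(V-x)_+$. Markov's inequality now gives

$$\mathbb P(V>L)\le\tfrac32\,\mathbb E(V-x)_+\le2e^{1-3L/2}<2e^{-L}.\qquad∎$$

## 5. Complements

The proofs of Theorems A and B do not depend on this section.

### 5.1 The sharp dependence on $m$

**Theorem C.** *Theorem B holds with $9m$ in place of $m^2$. No factor of order $o(m)$ is possible.*

*Proof.* By (4), the first claim follows from $\sigma\le9F(Y)$. Fix a slot with $y_j=(a,h)$ and put $k=|S|$. Let $A$ and $B$ be the sums of squares of its first and second families.

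For $i\in S$, pairing $y_j$ with $z^i_j$ costs no more than sending both to the diagonal. This says that $(a_i-a)^2\le2hh_i$. Since $\sum_ih_i=mh$, summation and Cauchy–Schwarz give

$$A\le2mh^2,\qquad B=\sum_{i\in S}h_i^2-mh^2\ge\frac{m-k}{k}\,mh^2 .$$

Hence $\frac{m-k}{k}A\le2B$, and so $\frac Ak+\frac Bm\le\frac{A+3B}{m}$. Summing over the slots gives $\sum_\alpha A_\alpha/k_\alpha\le3F(Y)$. Therefore $\sigma\le9F(Y)$.

For the second claim, take $Z_1=\{(-b,1)\}$ and $Z_2=\{(b,1)\}$ with $b^2=2/m$, and let the other $Z_i$ be empty. By Theorem A, $Y=\{(0,2/m)\}$ is a local minimum of $F$. A direct computation gives $mF(Y)=2$.

Once $Z_1$ and $Z_2$ have both been sampled, Theorem A leaves two candidates for a local minimum of $F_n$. One is $\{(-b,\hat q_1),(b,\hat q_2)\}$, which stays away from $Y$. The other is $Y_n$, whose single point has first coordinate $b(\hat q_2-\hat q_1)/(\hat q_1+\hat q_2)$. By the central limit theorem, $\sqrt n$ times this coordinate converges in law to a standard normal variable. So the squared error is at least of order $1/n=mF(Y)/(2n)$. ∎

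### 5.2 The algorithm

The algorithm of [1] alternates optimal pairing and averaging. We state it with the treatment of ties made explicit. Start from any finite diagram $Y$ and repeat these steps.

1. Choose spread optimal lists $z^i$ for $y$.
2. If $y=\bar z^{\,p}$ and every $z^i$ is unique, stop.
3. If $y=\bar z^{\,p}$ and some $Z_i$ has a second optimal list, substitute that one list.
4. Replace $Y$ by $M^p$.

**Corollary.** *The algorithm stops after finitely many rounds, at a local minimum of $F^p$.*

*Proof.* Before a substitution in step 3, no slot with $y_j=\Delta$ holds a data point. So afterwards the lists are still spread, and $y\neq\bar z^{\,p}$. By Lemma 1, step 4 therefore always lowers $F^p$ strictly. The diagram $M^p$ is determined by the partition of the data points into rows, and there are finitely many partitions. So the algorithm stops, and Theorem A applies to its output. ∎

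The diagram $Y_n$ of Theorem B is the result of one pairing and averaging step for the sample, started at $Y$.

### 5.3 The radius

**The radius of [1] is stable.** The proof of [1, Theorem 4.1] takes $r$ from [1, Proposition 3.2]. Its defining property is that each $W$ with $d(W,Y)<r$ has a unique optimal pairing with $Y$, and that this pairing induces the optimal pairings of $W$ with the $Z_i$. Let $w$ be the list given by this pairing. Then every $z^i$ is optimal for $w$. It remains to check that no point of $Y$ is paired with $\Delta$. For this it suffices that $r\le h$, where $(a,h)$ is a lowest point of $Y$.

Replace $(a,h)$ by the two points $(a\pm\tau,\tau)$, with $\tau>0$ small. The resulting diagram $W$ has $d(W,Y)^2\le h^2-2h\tau+3\tau^2<h^2$. For small $\tau$, a pairing of cost less than $h^2$ must pair one new point with a copy of $(a,h)$ and the other with $\Delta$. Exchanging the new points preserves the cost. So $W$ has two optimal pairings with $Y$, which forces $r<h$.

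**The radius and separation.** The statement in [1] describes $r$ informally as characterizing the separation between the local minima of $F$. A stable ball does contain no other local minimum $W$, since Theorem A would give $w=\bar z^{\,p}=y$.

However, $r$ cannot be taken to be simply the distance to the nearest other local minimum. Let $m=2$, let $n\geq3$ be odd, and take

$$Z_1=\{(-b,1)\},\qquad Z_2=\{(b,1)\},\qquad b=\frac{\sqrt2}{1+1/n}.$$

Then $Y=\{(0,1)\}$ is a local minimum of $F$, with $F(Y)<2$. The point of $Y_n$ has height $1$ and lies at horizontal distance at least $\sqrt2$ from a sampled data point. So $Y_n$ fails $(*)$. By Theorem A, every local minimum of $F_n$, and every local minimum of $F$ other than $Y$, has all its points on the lines $a=\pm b$. All of these diagrams are at distance at least $1$ from $Y$. Under that reading of $r$, the theorem would fail for large odd $n$.

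### 5.4 The tail bound in the original proof

For $\xi$ binomial with parameters $n$ and $1/m$, the proof in [1] uses

$$\mathbb P\left(\xi-\tfrac nm\ge\varepsilon\tfrac nm\right)\le\tfrac12e^{-2\varepsilon^2n/m}.$$

Hoeffding's inequality gives only $e^{-2\varepsilon^2n/m^2}$, and the displayed bound is false for every $m\ge2$. To see this, put $\varepsilon=x\sqrt{m/n}$ with $x>0$ and let $n\to\infty$. With $G$ standard normal, the left side tends to

$$\mathbb P\left(G\ge \frac{x}{\sqrt{1-1/m}}\right)\ge\mathbb P\big(G\ge\sqrt2\,x\big),$$

which exceeds $e^{-2x^2}$ for large $x$. Theorem B shows that the theorem of [1] is nevertheless true with its stated constant.
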